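\documentclass{article}

\usepackage{fullpage,amsthm,amsmath,amssymb,amsfonts}

\title{Optimal estimates for the Green function\\ of a multidimensional convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The level surfaces of the Green function are studied for an arbitrary convex domain in $\R^n$, $n\geq 3$, with prescribed harmonic radius at the pole. Sharp two-sided bounds are found for their distance from the pole and for the modulus of the gradient on them, together with the sharp lower bound for their principal curvatures. In each case the half-space is the only extremal domain. This answers a question of Reuter, Problem 3.9 in Hayman's collection of 1967.

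\medskip
\noindent{\bf 2020 MSC.} Primary: 31B05; Secondary: 30C45, 35J08, 52A40

\medskip
\noindent{\bf Keywords:} Green function, convex domain, estimates of the gradient, curvature of level surfaces, harmonic radius, Reuter's problem

\section{Introduction}

The half-plane is extremal in several classical inequalities for convex conformal mappings. Let $f$ map the unit disk conformally onto a convex domain, with $f(0)=x$ and $|f'(0)|=r$. On the circle $|z|=\rho$ one has the growth and distortion estimates of Gronwall and L\"owner (see \cite{Good}),
\begin{equation}\label{I1}
\frac{r\rho}{1+\rho}\leq |f(z)-x|\leq \frac{r\rho}{1-\rho},\qquad
\frac{r}{(1+\rho)^2}\leq |f'(z)|\leq \frac{r}{(1-\rho)^2}.
\end{equation}
The curvature $\kappa$ of the image of this circle obeys the inequality of Zmorovich \cite{Zm} and Keogh \cite{Ke},
\begin{equation}\label{I2}
\kappa\geq \frac{1-\rho^2}{r\rho}.
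\end{equation}
All these bounds come from the positivity of the real part of $1+zf''/f'$. The Green function with pole $x$ equals $-\log|z|$ at the point $f(z)$. Hence (\ref{I1}) and (\ref{I2}) describe the position of its level lines, the size of its gradient on them, and their curvature. In this form the questions make sense in every dimension.

Multidimensional counterparts of sharp real-part theorems were obtained by Kresin and Maz'ya \cite{KM}, who found optimal pointwise estimates for the gradient of a harmonic function in the half-space. The corresponding problem of Khavinson in the ball was settled in all dimensions by Liu \cite{Liu} for bounded functions, and by Khalfallah and Mateljevi\'c \cite{KhM} for boundary data in $L^p$. These works start from an explicit Poisson kernel. To show that the half-space is extremal \emph{among domains}, one has to do without both an explicit kernel and a conformal mapping.

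This problem was posed by G.~E.~H.~Reuter and appears as Problem 3.9 in Hayman's collection of 1967 (see \cite{HL}). Reuter asked whether the Green function of a convex domain in three or more dimensions satisfies inequalities generalizing those given by the theory of univalent functions. Referring to Gabriel's theorem \cite{Ga} on the convexity of the level surfaces, he asked in particular for definite inequalities for their curvatures, and he conjectured that the half-space is the extreme case.

Much has since been learned about convexity. Gabriel's theorem was reproved and extended by Lewis \cite{Le} and by Caffarelli and Spruck \cite{CS}. Borell \cite{Bo} showed that the power $-1/(n-2)$ of the Green function is convex; for spectral Green kernels see Liang and Wang \cite{LW}. Curvatures of level surfaces were estimated in terms of boundary data by Chang, Ma and Yang \cite{CMY}, Ma, Ou and Zhang \cite{MOZ}, and Weinkove \cite{We}. Convexity and curvature estimates for Green functions can be found in \cite{Shi} and \cite{kH}. As far as we know, the sharp analogues of (\ref{I1}) and (\ref{I2}) have not been obtained for any $n\geq3$.

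\smallskip
Here we find them for all $n\geq 3$. Let $\Omega\neq\R^n$ be a convex domain, possibly unbounded and non-smooth, and let
$$
G(y)=|y-x|^{2-n}-H(y)
$$
be its Green function with pole $x\in\Omega$. The role of the conformal radius is played by the \emph{harmonic radius} $r=H(x)^{1/(2-n)}$ (see \cite{BF}). For a half-space, $H(y)=|y-x^*|^{2-n}$ and $r=|x-x^*|$, where $x^*$ is the mirror image of $x$. Given $t>0$, define $s_-\in(0,r/2)$ and $s_+>0$ by
\begin{equation}\label{spm}
s_-^{2-n}-(r-s_-)^{2-n}=t,\qquad s_+^{2-n}-(r+s_+)^{2-n}=t .
\end{equation}
We prove that at every point $y$ of the level surface $\Gamma_t=\{G=t\}$,
\begin{equation}\label{growth}
s_-\leq |y-x|\leq s_+ ,
\end{equation}
\begin{equation}\label{dist}
s_+^{1-n}-(r+s_+)^{1-n}\leq \frac{|\nabla G(y)|}{n-2}\leq s_-^{1-n}+(r-s_-)^{1-n},
\end{equation}
and that every principal curvature $\kappa$ of $\Gamma_t$ satisfies
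\begin{equation}\label{curv}
\kappa\geq {\mathcal K}(t,r):=\frac{s_-^{-n}-(r-s_-)^{-n}}{s_-^{1-n}+(r-s_-)^{1-n}} .
\end{equation}
For all $t$ and $r$, each of these five inequalities becomes an equality at some point when $\Omega$ is a half-space. For any other convex domain all of them are strict. When $n=3$, estimates (\ref{dist}) and (\ref{curv}) read
$$
t\sqrt{t^2+\frac{4t}{r}}\leq|\nabla G|\leq t^2+\frac{4+2\sqrt{4+r^2t^2}}{r^2},\qquad
\kappa\geq t\left(1+\frac{1}{\sqrt{4+r^2t^2}}\right).
$$
We also give an explicit upper bound for the curvatures. We do not claim that it is optimal, and we show that the half-space is not extremal for upper bounds of curvature.

\smallskip
Section 2 expresses $G$ through the probability that a Brownian path never leaves a linearly expanding copy of $\Omega$, and studies this probability. In Section 3 we deduce two pointwise inequalities,
$$
\big|\nabla H^{1/(2-n)}\big|\leq 1,\qquad
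\frac{\partial^2G}{\partial e^2}\leq \frac{n}{n-2}\,\frac{1}{G}\left(\frac{\partial G}{\partial e}\right)^2-(n-2)\Big(|y-x|^{-n}-H^{n/(n-2)}\Big),
$$
where $e$ is any unit vector. The first of them yields (\ref{growth}) and (\ref{dist}). The second bounds the curvatures from below, but in terms of quantities which vary along $\Gamma_t$. To reach (\ref{curv}) we turn it into an ordinary differential inequality on the gradient lines of $G$. The algebra needed for this is prepared in Section 4, and the main theorem is proved in Section 5.

\section{Auxiliary assertions}

Throughout the paper $n\geq3$, $m=n-2$, and $(\cdot,\cdot)$ is the inner product in $\R^n$. The function $G$ is majorized by the Green function of any half-space containing $\Omega$. Therefore $H>0$, and $G$ tends to zero on $\partial\Omega$ and at infinity. In particular, the sets $\{t_1\leq G\leq t_2\}$ with $0<t_1\leq t_2<\infty$ are compact in $\Omega\setminus\{x\}$. We put
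\begin{equation}\label{sv}
s=|y-x|,\qquad v=H(y)^{-1/m},\qquad\mbox{so that}\qquad G=s^{-m}-v^{-m},\quad v>s,\quad v(x)=r .
\end{equation}

In this section $x=0$. Let $W_\tau$ be the standard Brownian motion in $\R^n$, with generator $\Delta/2$ and $W_0=0$. For $z\in\R^n$ and $b>0$ set
$$
Q(z,b)={\mathbb P}\big\{z+W_\tau\in(b+\tau)\Omega\ \mbox{ for all }\tau\geq0\big\},\qquad U=1-Q .
$$
Thus $Q$ is the probability that the process $X_\tau=(z+W_\tau,\,b+\tau)$ stays forever in the open convex cone
$$
{\mathcal C}=\{(z,b):\ b>0,\ z\in b\,\Omega\}.
$$

We shall use two facts going back to Doob \cite{Doob}. First, for a unit vector $e$, $d>0$ and $\alpha\in\R$,
\begin{equation}\label{line}
{\mathbb P}\big\{(W_\tau,e)\geq \alpha+d\tau\ \mbox{ for some }\tau\geq0\big\}=\exp\big(-2d\max\{\alpha,0\}\big).
\end{equation}
Second, in the time variable $b^{-1}-(b+\tau)^{-1}$ the process $(by+W_\tau)/(b+\tau)$ is the Brownian bridge from $y$ to $0$ of duration $1/b$, as one checks by comparing means and covariances.

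The Dirichlet heat kernel $p_\Omega$ of the operator $\Delta/2$ is the product of the free kernel and the probability that the bridge stays in $\Omega$ (see \cite[Ch.~1]{Sz}). Hence
\begin{equation}\label{heat}
p_\Omega(1/b;\,y,0)=(b/2\pi)^{n/2}e^{-b|y|^2/2}\,Q(by,b),\qquad y\in\Omega .
\end{equation}
By (\ref{heat}), $Q$ is smooth and positive in ${\mathcal C}$. By (\ref{line}), $U>0$. The Markov property gives
\begin{equation}\label{back}
U_b+\tfrac12\Delta U=0\quad\mbox{in }{\mathcal C},
\end{equation}
where $\Delta$, like $\nabla$ below, acts on $U$ in the variable $z$.

Let $c=2^{-m/2}/\Gamma(m/2)$. For $\varrho>0$,
\begin{equation}\label{gamma}
c\int_0^\infty b^{m/2-1}e^{-b\varrho^2/2}\,db=\varrho^{-m},\qquad
c\int_0^\infty b^{m/2}e^{-b\varrho^2/2}\,db=m\varrho^{-n}.
\end{equation}
Integration of (\ref{heat}) with respect to the time $1/b$ shows that, for $y\in\Omega\setminus\{0\}$,
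\begin{equation}\label{rep}
G(y)=c\int_0^\infty b^{m/2-1}e^{-b|y|^2/2}Q(by,b)\,db,\qquad
H(y)=c\int_0^\infty b^{m/2-1}E(y,b)\,db,
\end{equation}
where
$$
E(y,b)=e^{-b|y|^2/2}\,U(by,b).
$$

The first lemma is proved by the method of Brascamp and Lieb \cite{BL}, followed by the argument behind Ball's theorem \cite{Ball} on integrals of log-concave functions along rays. We write this argument out, since for $n=3$ it is needed with the exponent $1/2$.

\begin{lemma}\label{L1}
The function
$$
\Psi(y,\sigma)=\left\{c\int_0^\infty b^{m/2-1}e^{-b\sigma/2}Q(by,b)\,db\right\}^{-2/m}
$$
is convex in $\Omega\times(0,\infty)$.
\end{lemma}

\begin{proof}
(i) \emph{The function $Q$ is log-concave in ${\mathcal C}$.} Fix $0<\tau_1<\dots<\tau_N$. The conditions $b>0$ and $z+w_j\in(b+\tau_j)\overline\Omega$, $1\leq j\leq N$, define a convex set of points $(z,b,w_1,\dots,w_N)$. The vector $(W_{\tau_1},\dots,W_{\tau_N})$ has a log-concave density. By Pr\'ekopa's theorem \cite{Pr}, integration in some of the variables preserves log-concavity. Hence the probability that $z+W_{\tau_j}\in(b+\tau_j)\overline\Omega$ for all $j$ is log-concave in $(z,b)$.

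Let the finite set of times increase to a dense subset of $(0,\infty)$. Since the paths are continuous, the limit is the function $\overline Q$ defined like $Q$ with $\overline\Omega$ in place of $\Omega$. So $\overline Q$ is log-concave. As $0\in\Omega$, we have $Q(z,b)\leq\overline Q(z,b)\leq Q(z,b+\varepsilon)$ for all $\varepsilon>0$. The continuity of $Q$ gives $Q=\overline Q$ in ${\mathcal C}$.

\smallskip
(ii) \emph{Integration along rays.} For $Z=(z,\beta,\sigma)$ in the convex cone ${\mathcal C}\times(0,\infty)$ put
$$
\phi(Z)=c\,e^{-\sigma/2}Q(z,\beta),\qquad I(Z)=\int_0^\infty b^{m/2-1}\phi(bZ)\,db .
$$
The function $\phi$ is positive, continuous and log-concave, and $0<I<\infty$. Moreover, $\Psi(y,\sigma)=I(y,1,\sigma)^{-2/m}$, and $I^{-2/m}$ is positively homogeneous of degree one. It is therefore enough to show that $I(Z_0)=I(Z_1)=1$ implies $I(Z)\geq1$ for $Z=(1-\vartheta)Z_0+\vartheta Z_1$, $0<\vartheta<1$.

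For $0<u<1$ and $i=0,1$ define $b_i(u)$ by $\int_0^{b_i(u)}b^{m/2-1}\phi(bZ_i)\,db=u$. These are increasing $C^1$ functions, and $b_i^{m/2-1}\phi(b_iZ_i)\,b_i'=1$. Define $b(u)$, $\alpha_0(u)$, $\alpha_1(u)$ by
$$
\frac1b=\frac{1-\vartheta}{b_0}+\frac{\vartheta}{b_1},\qquad
\alpha_0=\frac{(1-\vartheta)b}{b_0},\qquad \alpha_1=\frac{\vartheta b}{b_1}.
$$
Then $\alpha_0+\alpha_1=1$ and
$$
bZ=\alpha_0b_0Z_0+\alpha_1b_1Z_1,\qquad b=\alpha_0b_0+\alpha_1b_1,\qquad
\frac{b'}{b}=\alpha_0\frac{b_0'}{b_0}+\alpha_1\frac{b_1'}{b_1}.
$$
The log-concavity of $\phi$ and the inequality between the arithmetic and geometric means give
$$
b^{m/2}\phi(bZ)\,\frac{b'}{b}\geq\prod_{i=0}^1\left(b_i^{m/2}\phi(b_iZ_i)\,\frac{b_i'}{b_i}\right)^{\alpha_i}=1 .
$$
Integrating over $0<u<1$, we get $I(Z)\geq1$.
\end{proof}

The next lemma contains a differential Harnack inequality of the type introduced by Li and Yau \cite{LY}. Both of its assertions are identities for a half-space.

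\begin{lemma}\label{L2}
In ${\mathcal C}$ one has
\begin{equation}\label{LY}
|\nabla U|^2+2UU_b\leq0
\end{equation}
and, for every $\gamma\geq1$,
\begin{equation}\label{star}
U(\gamma z,\gamma b)\leq U(z,b)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
(i) We show that for all $z,\xi\in\R^n$ and $b,h>0$,
\begin{equation}\label{Har}
U(z,b)\geq e^{-h|\xi|^2/2}\,U(z+h\xi,\,b+h).
\end{equation}
Suppose first that $(z+h\xi,b+h)\notin{\mathcal C}$, so that the last factor equals $1$. By convexity there are a unit vector $e$ and $d>0$ such that $\Omega\subset\{y:(y,e)<d\}$ and $(z+h\xi,e)\geq(b+h)d$. The number $\alpha=bd-(z,e)$ then satisfies $\alpha\leq h(|\xi|-d)$. If $(W_\tau,e)\geq\alpha+d\tau$, then $X_\tau\notin{\mathcal C}$. Since $2d(|\xi|-d)\leq|\xi|^2/2$, formula (\ref{line}) gives $U(z,b)\geq e^{-h|\xi|^2/2}$.

In the general case let $\theta$ be the first time at which $X_\tau+(h\xi,h)\notin{\mathcal C}$. On the event $\{\theta<\infty\}$ the case just treated gives $U(X_\theta)\geq e^{-h|\xi|^2/2}$. By the strong Markov property,
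$$
U(z,b)\geq{\mathbb E}\big[U(X_\theta);\ \theta<\infty\big]\geq e^{-h|\xi|^2/2}\,{\mathbb P}\{\theta<\infty\},
$$
which is (\ref{Har}). Differentiation of (\ref{Har}) at $h=0$ yields $(\nabla U,\xi)+U_b\leq|\xi|^2U/2$ in ${\mathcal C}$. The choice $\xi=\nabla U/U$ gives (\ref{LY}).

\smallskip
(ii) Put $f=\log U$. By (\ref{back}) and (\ref{LY}),
$$
2f_b+\Delta f+|\nabla f|^2=0,\qquad \Delta f\geq0 .
$$
Hence the function $V(z,b)=U(\gamma z,\gamma b)^{1/\gamma}$ satisfies
$$
V_b+\tfrac12\Delta V=\tfrac12(\gamma-1)\,V\,(\Delta f)(\gamma z,\gamma b)\geq0\quad\mbox{in }{\mathcal C}.
$$
For $(z,b)\in{\mathcal C}$ we have ${\mathcal C}+(\gamma-1)(z,b)\subset{\mathcal C}$. So $U(\gamma z,\gamma b)\leq U(z,b)$, that is, $V\leq U^{1/\gamma}$.

Exhaust ${\mathcal C}$ by increasing, relatively compact open sets containing $(z,b)$, and let $\theta_j$ be the exit times of $X$ from them. Each $\theta_j$ is bounded, and the sequence increases to the exit time $\theta_\infty$ from ${\mathcal C}$. It\^o's formula gives
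$$
V(z,b)\leq{\mathbb E}\,V(X_{\theta_j})\leq{\mathbb E}\big[U(X_{\theta_j})^{1/\gamma}\big].
$$
Here $U(X_{\theta_j})$ is the conditional probability of the event $\{\theta_\infty<\infty\}$ given the path up to time $\theta_j$. By L\'evy's zero-one law it tends almost surely to the indicator of this event. Letting $j\to\infty$, we obtain $V(z,b)\leq{\mathbb P}\{\theta_\infty<\infty\}=U(z,b)$, which is (\ref{star}).
\end{proof}

Inequality (\ref{star}) leads to a comparison of moments, by a sign-change argument familiar in reliability theory (see \cite[Ch.~4]{BP}).

\begin{lemma}\label{L3}
For every $y\in\Omega\setminus\{0\}$,
\begin{equation}\label{mom}
c\int_0^\infty b^{m/2}E(y,b)\,db\leq m\,v^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta(b)=E(y,b)-e^{-bv^2/2}$. By (\ref{gamma}) and (\ref{rep}), $\int_0^\infty b^{m/2-1}\delta(b)\,db=0$. By (\ref{star}), the function $E(y,b)^{1/b}$ is nonincreasing in $b$. These two facts show that there is $b_0\in(0,\infty)$ with $\delta\geq0$ on $(0,b_0)$ and $\delta\leq0$ on $(b_0,\infty)$. Therefore
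$$
\int_0^\infty b^{m/2}\delta(b)\,db=\int_0^\infty (b-b_0)\,b^{m/2-1}\delta(b)\,db\leq0,
$$
and (\ref{mom}) follows from the second formula in (\ref{gamma}).
\end{proof}

\section{Estimates for the first and second derivatives}

\begin{proposition}\label{P1}
The inequality $|\nabla v|\leq1$ holds in $\Omega$. If $|\nabla v|=1$ at one point, then $\Omega$ is a half-space.
\end{proposition}

\begin{proof}
(i) Let $x=0$ and $f=\log U$. With the derivatives of $f$ taken at $(by,b)$, inequality (\ref{LY}) gives
$$
\nabla_y\log E=b(\nabla f-y),\qquad
\frac{\partial}{\partial b}\log E=-\frac{|y|^2}{2}+(y,\nabla f)+f_b\leq-\frac12|\nabla f-y|^2 .
$$
Thus $|\nabla_yE|^2\leq-2b^2EE_b$. Let $y\neq0$. Since $0<E\leq e^{-b|y|^2/2}$, integration by parts produces no boundary terms, and
$$
-2c\int_0^\infty b^{m/2}E_b\,db=mc\int_0^\infty b^{m/2-1}E\,db=m\,v^{-m}.
$$
The Cauchy--Schwarz inequality and (\ref{mom}) now imply
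$$
c\int_0^\infty b^{m/2-1}|\nabla_yE|\,db\leq\big(m\,v^{-n}\big)^{1/2}\big(m\,v^{-m}\big)^{1/2}=m\,v^{1-n}.
$$
By (\ref{rep}) and Fubini's theorem, the increment of $H$ along any segment in $\Omega\setminus\{0\}$ is at most the integral of $mv^{1-n}$ over this segment. Hence $|\nabla H|\leq mv^{1-n}$, which means $|\nabla v|\leq1$. At the pole the inequality holds by continuity.

\smallskip
(ii) By a theorem of Stein and Weiss \cite{SW}, $|\nabla H|^{q}$ with $q=(n-2)/(n-1)$ is subharmonic for every harmonic function $H$. So
$$
|\nabla H|^q-m^qH=m^qH\big(|\nabla v|^q-1\big)
$$
is a nonpositive subharmonic function in $\Omega$. If it vanishes at one point, then $|\nabla v|\equiv1$.

In that case put $V=v^2/2$. Then $|\nabla V|^2=2V$, and the harmonicity of $v^{-m}$ gives $\Delta V=n|\nabla v|^2=n$. Applying the Laplacian to the first of these equalities, we see that the Hessian $\nabla^2V$ has squared Euclidean norm $n$. Its trace is also $n$, so it is the identity matrix. Together with $|\nabla V|^2=2V$ this gives $v=|y-x^*|$ for some point $x^*\neq x$. Thus $G=|y-x|^{-m}-|y-x^*|^{-m}$. Since $G$ is positive in $\Omega$ and vanishes on $\partial\Omega$, the domain is the half-space $\{|y-x|<|y-x^*|\}$.
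\end{proof}

\begin{remark}
In the plane the counterpart of $v$ is $|f(z)-x|/|z|$, where $f$ is the conformal mapping from the Introduction, and $|\nabla v|\leq1$ is a form of the Marx--Strohh\"acker theorem (see \cite{Good}). A formally similar estimate for the Green function of a manifold with nonnegative Ricci curvature is due to Colding \cite{Co}.
\end{remark}

Since $\nabla G=-m\big(s^{1-n}\nabla s-v^{1-n}\nabla v\big)$, Proposition \ref{P1} implies
\begin{equation}\label{two}
m\big(s^{1-n}-v^{1-n}\big)\leq|\nabla G|\leq m\big(s^{1-n}+v^{1-n}\big),\qquad |v-r|\leq s .
\end{equation}
For $y\neq x$ all these inequalities are strict unless $\Omega$ is a half-space. In particular, $G$ has no critical points, and every $\Gamma_t$ is a smooth compact hypersurface.

\begin{theorem}\label{T1}
Let $\Omega\neq\R^n$ be a convex domain with harmonic radius $r$ at $x$, and let $t>0$. Then $(\ref{growth})$ and $(\ref{dist})$ hold at every $y\in\Gamma_t$. Each of the four bounds is attained at some point of $\Gamma_t$ if and only if $\Omega$ is a half-space.
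\end{theorem}

\begin{proof}
On $\Gamma_t$ we have $v=(s^{-m}-t)^{-1/m}$. Regard this as a function of $s\in(0,t^{-1/m})$. Then $dv/ds=(v/s)^{n-1}>1$, so both $v+s$ and $v-s$ increase strictly. By (\ref{spm}) they take the value $r$ at $s_-$ and at $s_+$, respectively. Thus $v-s\leq r\leq v+s$ is equivalent to (\ref{growth}).

Next,
$$
\frac{d}{ds}\big(s^{1-n}\pm v^{1-n}\big)=-(n-1)s^{1-n}\left(\frac1s\pm\frac1v\right)<0,
$$
so (\ref{dist}) follows from (\ref{two}) and (\ref{growth}). If $\Omega$ is not a half-space, all the inequalities used are strict. For a half-space the bounds are attained at the two points where $\Gamma_t$ meets the line through $x$ and $x^*$.
\end{proof}

We pass to the second derivatives. The convexity of $G^{-2/m}$ follows from Borell's theorem \cite{Bo}. The point of the next assertion is the quadratic term.

\begin{proposition}\label{P2}
Let $g=G^{-2/m}$. For all $y,y'\in\Omega\setminus\{x\}$,
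\begin{equation}\label{unif}
g(y')\geq g(y)+\big(\nabla g(y),\,y'-y\big)+G(y)^{-n/m}\big(s^{-n}-v^{-n}\big)|y'-y|^2,
\end{equation}
where $s$ and $v$ are taken at $y$. Consequently, for every unit vector $e$,
\begin{equation}\label{Hess}
\frac{\partial^2G}{\partial e^2}\leq\frac{n}{m\,G}\left(\frac{\partial G}{\partial e}\right)^2-m\big(s^{-n}-v^{-n}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $x=0$. By (\ref{rep}), $g(y)=\Psi(y,|y|^2)$. According to Lemma \ref{L1}, $\Psi$ has a subgradient $(\xi,\beta)$ at the point $(y,|y|^2)$. Since $\Psi$ is differentiable in $\sigma$, the number $\beta$ is its partial derivative. By (\ref{gamma}) and Lemma \ref{L3},
$$
\beta=\frac{c}{m}\,G(y)^{-n/m}\int_0^\infty b^{m/2}\Big(e^{-bs^2/2}-E(y,b)\Big)db\geq G(y)^{-n/m}\big(s^{-n}-v^{-n}\big).
$$
The subgradient inequality at the point $(y',|y'|^2)$ reads
$$
g(y')\geq g(y)+(\xi+2\beta y,\,y'-y)+\beta|y'-y|^2 .
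$$
Both sides are smooth in $y'$ and coincide at $y'=y$. Hence $\xi+2\beta y=\nabla g(y)$, and (\ref{unif}) follows. Letting $y'\to y$ in the direction $e$ and using
$$
\frac{\partial^2g}{\partial e^2}=\frac2m\,G^{-n/m}\left\{\frac{n}{m\,G}\left(\frac{\partial G}{\partial e}\right)^2-\frac{\partial^2G}{\partial e^2}\right\},
$$
we get (\ref{Hess}).
\end{proof}

The following bounds at the pole correspond to the estimates for the second and third coefficients of a convex mapping. They will not be needed below.

\begin{corollary}
For every unit vector $e$,
$$
|\nabla H(x)|\leq (n-2)\,r^{1-n},\qquad
-(n-2)\,r^{-n}\leq\frac{\partial^2H}{\partial e^2}(x)\leq(n-1)(n-2)\,r^{-n}.
$$
All three constants are attained for a half-space.
\end{corollary}

\begin{proof}
The first inequality is Proposition \ref{P1} at $y=x$. If $y-x$ is orthogonal to $e$, then $\partial G/\partial e=-\partial H/\partial e$ and $\partial^2G/\partial e^2=-ms^{-n}-\partial^2H/\partial e^2$. Let $y\to x$ in (\ref{Hess}) through such points. Since $G\to\infty$, we get the lower bound for $\partial^2H/\partial e^2$. The upper bound follows from the lower one and $\Delta H=0$. The function $H=|y-x^*|^{2-n}$ shows the sharpness.
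\end{proof}

\section{Auxiliary algebraic inequalities}

This section is independent of the preceding ones. For $0<\lambda<1$ put
$$
A=(1-\lambda^m)^{-1/m},\qquad B=\lambda A,\qquad D=A^n-B^n,
$$
so that $A^m-B^m=1$. We introduce the functions
\begin{equation}\label{FL}
F(\lambda)=\frac{D}{A^{n-1}+B^{n-1}},\qquad F^*(\lambda)=\frac{D}{A^{n-1}-B^{n-1}},\qquad \Lambda(\lambda)=\frac1A+\frac1B
\end{equation}
and, for $w>0$,
\begin{equation}\label{J}
J(\lambda,w)=\frac{nB^2-(n-1)w^2}{D}+\frac{n\,w\,A^{n-1}(A^2-B^2)}{D^2}.
\end{equation}
The function $\Lambda$ has negative derivative and maps $(0,1)$ onto $(0,\infty)$. As $\lambda\to0$,
\begin{equation}\label{asym}
F(\lambda)=1+\frac{\lambda^m}{m}+O(\lambda^{m+1}),\qquad
F^*(\lambda)=1+\frac{\lambda^m}{m}+O(\lambda^{m+1}),\qquad \lambda\Lambda(\lambda)\to1 .
\end{equation}

A dot will denote differentiation with respect to $B^m/m$, which has positive derivative in $\lambda$. Thus
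\begin{equation}\label{dot}
\dot A=A^{1-m},\qquad \dot B=B^{1-m},\qquad \dot D=n(A^2-B^2).
\end{equation}

\begin{lemma}\label{L4}
The function $F^*$ is increasing. There is $\lambda_*\in(0,1]$ such that $F'>0$ on $(0,\lambda_*)$ and $F'<0$ on $(\lambda_*,1)$. If $n\geq4$, then $\lambda_*<1/3$. If $n=3$, then $\lambda_*=1$, and $F$ extends continuously to this point with $F(1)=3/2$.
\end{lemma}

\begin{proof}
By (\ref{dot}), the derivative of $F^*$ has the sign of
$$
n(A+B)\big(A^{n-1}-B^{n-1}\big)-(n-1)\big(A^n-B^n\big).
$$
This is positive, because $(A+B)(A^{n-1}-B^{n-1})=A^n-B^n+AB$.

For $n=3$ we have $F=1+\lambda/(1+\lambda^2)$, and the assertion is clear. Let $n\geq4$. From
$$
F=\frac{1-\lambda^n}{(1+\lambda^{n-1})(1-\lambda^m)^{1/m}}
$$
we find
$$
\frac{F'}{F}=\frac{\lambda^{m-1}}{1-\lambda^m}\,(1-T_1-T_2),\qquad
T_1=\frac{(n-1)\lambda(1-\lambda^m)}{1+\lambda^{n-1}},\qquad
T_2=n\left(1-\frac{1-\lambda^2}{1-\lambda^n}\right).
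$$
The function $T_2$ increases on $(0,1)$, by the convexity of $u\mapsto u^{n/2}$. The derivative of $T_1$ has the sign of $1+\lambda^{n-1}-(n-1)\lambda^m(1+\lambda)$. This is positive for $\lambda\leq1/3$, since then $(n-1)\lambda^m\leq1/3$. So $T_1+T_2$ increases strictly on $[0,1/3]$, starting from $0$.

It remains to check that $T_1+T_2>1$ on $[1/3,1)$. For fixed $\lambda$ both terms increase with $n$, so we may take $n=4$. Then
$$
T_1=\frac{3\lambda(1-\lambda)}{1-\lambda(1-\lambda)},\qquad T_2=\frac{4\lambda^2}{1+\lambda^2}.
$$
On $[1/3,2/3]$ we have $T_1\geq6/7$ and $T_2\geq2/5$. On $[2/3,1)$ we have $T_2\geq16/13$.
\end{proof}

\begin{lemma}\label{L5}
Let $0<\lambda<\lambda_*$ and $F(\lambda)\leq w\leq\min\{F^*(\lambda),F(\lambda_*)\}$. Then $\partial J/\partial\lambda>0$ at $(\lambda,w)$.
\end{lemma}

\begin{proof}
Differentiating (\ref{J}) for fixed $w$ with the help of (\ref{dot}), we obtain
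\begin{align*}
\frac{D^2}{nw}\,\dot J={}&(n+1)A^3-(n-1)AB^2+2B^{2-m}\left(\frac Dw-A^{n-1}\right)\\
&+(A^2-B^2)\left\{(n-1)w-\frac{nB^2}{w}-\frac{2nA^{n-1}(A^2-B^2)}{D}\right\}.
\end{align*}
Define $a$ and $\eta$ by
$$
\frac Dw=A^{n-1}-aB^{n-1},\qquad \frac Aw=1+\eta,\qquad\mbox{so that}\qquad \eta=\frac{(\lambda-a)\lambda^{n-1}}{1-\lambda^n}.
$$
The condition $F\leq w\leq F^*$ means that $|a|\leq1$. After division by $A^3$ we see that $\dot J$ has the sign of
\begin{equation}\label{Z}
S=n+1-(n-1)\lambda^2-2a\lambda^3+(1-\lambda^2)\left\{\frac{n-1}{1+\eta}-n\lambda^2(1+\eta)-\frac{2n(1-\lambda^2)}{1-\lambda^n}\right\}.
\end{equation}

(i) \emph{The case $n\geq4$.} Since $(1+\eta)^{-1}\geq1-\eta$,
$$
S\geq2\lambda^2(1-a\lambda)+n\lambda^2(1-\lambda^2)-(1-\lambda^2)\left\{(n-1+n\lambda^2)\,\eta+\frac{2n(1-\lambda^2)\lambda^n}{1-\lambda^n}\right\}.
$$
The first term is positive, and $\eta\leq(1+\lambda)\lambda^{n-1}/(1-\lambda^n)$. Hence
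$$
S>n\lambda^2(1-\lambda^2)\left\{1-\frac{\lambda^{n-3}\big[(1+\lambda^2)(1+\lambda)+2\lambda\big]}{1-\lambda^n}\right\}.
$$
By Lemma \ref{L4}, $\lambda<1/3$. So the last fraction is less than its value at $n=4$, $\lambda=1/3$, which is $29/40$. Thus $S>0$.

\smallskip
(ii) \emph{The case $n=3$.} Put $q=1+\lambda+\lambda^2$. Now $A=1/(1-\lambda)$, $D=qA^2$, $a\lambda^2=1-q/w$, and $F=q/(1+\lambda^2)$. Formula (\ref{Z}) becomes $S=(1-\lambda)R(w)$, where
$$
R(w)=2(1-\lambda^2)\,w+\frac{\lambda(2+\lambda)}{w}-2(1-\lambda)-\frac{6\lambda}{q}.
$$
Substituting $w=F$ and using $(1+\lambda)/q\geq2/3$, we get
$$
R(F)=\frac{\lambda^2(1-\lambda^2)(3+\lambda^2)}{(1+\lambda^2)\,q}\geq\frac{2\lambda^2(1-\lambda)}{1+\lambda^2}.
$$
Since $1\leq F\leq w\leq3/2$,
$$
R(w)-R(F)=(w-F)\left\{2(1-\lambda^2)-\frac{\lambda(2+\lambda)}{wF}\right\}
\geq-3\lambda^2\left(\frac32-F\right)=-\frac{3\lambda^2(1-\lambda)^2}{2(1+\lambda^2)}.
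$$
Adding the last two estimates gives $R(w)>0$.
\end{proof}

\begin{corollary}\label{C2}
Let $0<\lambda\leq\mu\leq\lambda_*$, $\mu<1$, and $w=F(\mu)\leq F^*(\lambda)$. Then $J(\lambda,w)\leq J(\mu,w)$, with equality only for $\lambda=\mu$.
\end{corollary}

\begin{proof}
For $\lambda<\ell<\mu$, Lemma \ref{L4} gives $F(\ell)\leq w\leq F(\lambda_*)$ and $w\leq F^*(\lambda)\leq F^*(\ell)$. So Lemma \ref{L5} applies at every such point $(\ell,w)$.
\end{proof}

\section{Curvature of the level surfaces}

We can now prove the principal result. The surface $\Gamma_t$ is oriented by the inner normal $\nu=\nabla G/|\nabla G|$. Its normal curvature in a unit tangent direction $e$ is then $-|\nabla G|^{-1}\partial^2G/\partial e^2$.

\begin{theorem}\label{T2}
Let $n\geq3$, let $\Omega\neq\R^n$ be a convex domain with harmonic radius $r$ at $x$, and let $t>0$. Every principal curvature $\kappa$ of $\Gamma_t$ satisfies
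\begin{equation}\label{main}
{\mathcal K}(t,r)\leq\kappa\leq\frac nt\Big(s_-^{1-n}+(r-s_-)^{1-n}\Big)-(n-1)\,{\mathcal K}(t,r),
\end{equation}
where ${\mathcal K}$ is defined by $(\ref{curv})$. The lower bound is attained at some point of $\Gamma_t$ if and only if $\Omega$ is a half-space.

Moreover, for every $y\in\Gamma_t$ the set $\{G\geq t\}$ lies in the closed ball of radius $1/{\mathcal K}(t,r)$ centered at $y+\nu(y)/{\mathcal K}(t,r)$.
\end{theorem}

\begin{proof}
(i) \emph{Reduction to a scalar inequality.} Put
$$
p=|\nabla G|,\qquad M=m\big(s^{-n}-v^{-n}\big),\qquad k=\frac Mp .
$$
By (\ref{Hess}) with tangent $e$, the principal curvatures $\kappa_1,\dots,\kappa_{n-1}$ at $y\in\Gamma_t$ are at least $k$. The harmonicity of $G$ and (\ref{Hess}) with $e=\nu$ give
\begin{equation}\label{mean}
(n-1)k\leq\kappa_1+\dots+\kappa_{n-1}=\frac1p\,\frac{\partial^2G}{\partial\nu^2}\leq\frac{np}{mt}-k .
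\end{equation}
Hence $k\leq\kappa_j\leq np/(mt)-(n-1)k$. Further, if $G(y')\geq t$, then $g(y')\leq g(y)$, and (\ref{unif}) yields
$$
k\,|y'-y|^2\leq2\,(\nu,\,y'-y).
$$
In view of (\ref{dist}), both (\ref{main}) and the assertion about balls will follow once we prove that
\begin{equation}\label{goal}
k\geq{\mathcal K}(t,r)\quad\mbox{on }\Gamma_t .
\end{equation}

Introduce the dimensionless quantities $\lambda=s/v$ and $w=k\,t^{-1/m}$. By (\ref{sv}), in the notation of Section 4,
\begin{equation}\label{scale}
\frac1s=t^{1/m}A,\qquad \frac1v=t^{1/m}B,\qquad M=m\,t^{n/m}D,\qquad \Lambda(\lambda)=t^{1/m}(s+v).
\end{equation}
The number $\lambda_0(t)=s_-/(r-s_-)$ satisfies
\begin{equation}\label{l0}
\Lambda(\lambda_0)=r\,t^{1/m},\qquad {\mathcal K}(t,r)=t^{1/m}F(\lambda_0).
\end{equation}
Thus (\ref{goal}) means that $w\geq F(\lambda_0)$, while (\ref{two}) gives
\begin{equation}\label{known}
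F(\lambda)\leq w\leq F^*(\lambda),\qquad \lambda\leq\lambda_0 .
\end{equation}

\smallskip
(ii) \emph{A differential inequality on gradient lines.} Through each point of $\Omega\setminus\{x\}$ there passes a curve $y(t)$ with
$$
\frac{dy}{dt}=\frac{\nabla G}{|\nabla G|^2},\qquad G(y(t))=t .
$$
It is defined for all $t>0$, because the sets $\{t_1\leq G\leq t_2\}$ are compact and contain no critical points. Since $s^{-m}>t$, it tends to $x$ as $t\to\infty$. Along this curve, by (\ref{mean}),
\begin{equation}\label{ps}
\frac{dp}{dt}=\frac1p\,\frac{\partial^2G}{\partial\nu^2}\geq(n-1)k,\qquad \frac{ds}{dt}\geq-\frac1p .
\end{equation}
Differentiating $M=m\big(s^{-n}-(s^{-m}-t)^{n/m}\big)$, we find
$$
\frac{dM}{dt}=n\,v^{-2}-mn\,s^{1-n}\big(s^{-2}-v^{-2}\big)\frac{ds}{dt}.
$$
Together with (\ref{ps}) and $1/p=k/M$, this implies
$$
\frac{d\log k}{dt}\leq\frac{n\,v^{-2}-(n-1)k^2}{M}+\frac{mn\,k\,s^{1-n}\big(s^{-2}-v^{-2}\big)}{M^2}.
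$$
By (\ref{scale}) and (\ref{J}), the right-hand side equals $J(\lambda,w)/(mt)$. Therefore
\begin{equation}\label{ode}
mt\,\frac{d\log w}{dt}\leq J(\lambda,w)-1 .
\end{equation}

\smallskip
(iii) \emph{The half-space.} Let $G=|y-x|^{-m}-|y-x^*|^{-m}$. The segment joining $x$ to the nearest boundary point is a gradient line. On it $s+v=r$, $p=m(s^{1-n}+v^{1-n})$, and $\partial^2G/\partial e^2=-M$ for every unit tangent vector $e$. So all principal curvatures there equal $k={\mathcal K}(t,r)$, and the lower bound in (\ref{main}) is attained.

On this segment both relations (\ref{ps}) are equalities. Hence so is (\ref{ode}), with $\lambda=\lambda_0$ and $w=F(\lambda_0)$:
\begin{equation}\label{model}
mt\,\frac{d\log F(\lambda_0)}{dt}=J\big(\lambda_0,F(\lambda_0)\big)-1 .
\end{equation}
By (\ref{l0}), $mt\,d\lambda_0/dt=\Lambda(\lambda_0)/\Lambda'(\lambda_0)$, and $\lambda_0$ takes all values in $(0,1)$. We thus have the identity
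\begin{equation}\label{id}
J\big(\mu,F(\mu)\big)-1=\frac{F'(\mu)}{F(\mu)}\,\frac{\Lambda(\mu)}{\Lambda'(\mu)},\qquad 0<\mu<1 .
\end{equation}

\smallskip
(iv) \emph{Proof of $(\ref{goal})$.} Return to a general $\Omega$, and suppose that $w<F(\lambda_0)$ at the point $y(t_1)$ of some gradient line. By (\ref{known}) and Lemma \ref{L4}, at $t=t_1$ we have
\begin{equation}\label{open}
\lambda<\lambda_*,\qquad w<F(\lambda_*).
\end{equation}
Indeed, $F(\lambda_*)$ is the maximum of $F$, and $\lambda\geq\lambda_*$ would give $w\geq F(\lambda)\geq F(\lambda_0)$.

Let $[t_1,t_2)$ be the largest interval starting at $t_1$ on which (\ref{open}) holds. On it the equation $F(\mu)=w$ defines a smooth function $\mu(t)$ with $\lambda\leq\mu<\lambda_*$. Moreover $\mu(t_1)<\lambda_0(t_1)$, because $F$ increases on $(0,\lambda_*)$. Combining (\ref{ode}), Corollary \ref{C2} and (\ref{id}), we obtain
$$
mt\,\frac{F'(\mu)}{F(\mu)}\,\frac{d\mu}{dt}\leq J(\lambda,w)-1\leq J(\mu,w)-1=\frac{F'(\mu)}{F(\mu)}\,\frac{\Lambda(\mu)}{\Lambda'(\mu)} .
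$$
Since $F'(\mu)>0$,
\begin{equation}\label{mu}
mt\,\frac{d\mu}{dt}\leq\frac{\Lambda(\mu)}{\Lambda'(\mu)}<0 .
\end{equation}
So $\mu$ decreases. It follows that $\lambda\leq\mu(t_1)<\lambda_*$ and $w\leq w(t_1)<F(\lambda_*)$ on $[t_1,t_2)$, which forces $t_2=\infty$.

Multiplying (\ref{mu}) by the negative number $\Lambda'(\mu)/\Lambda(\mu)$, we see that $t^{-1/m}\Lambda(\mu(t))$ is nondecreasing. Hence, for all $t\geq t_1$,
\begin{equation}\label{contra}
t^{-1/m}\Lambda(\mu(t))\geq t_1^{-1/m}\Lambda(\mu(t_1))>t_1^{-1/m}\Lambda(\lambda_0(t_1))=r .
\end{equation}

Now let $t\to\infty$. Then $s\to0$, $v\to r$ and $\lambda\to0$. From $F(\lambda)\leq F(\mu)\leq F^*(\lambda)$ and (\ref{asym}) we get first $\mu\to0$ and then $\mu/\lambda\to1$. Consequently,
$$
t^{-1/m}\Lambda(\mu)=(s+v)\,\frac{\Lambda(\mu)}{\Lambda(\lambda)}\to r .
$$
This contradicts (\ref{contra}), and (\ref{goal}) is proved.

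\smallskip
(v) \emph{The case of equality.} Suppose that $\Omega$ is not a half-space and that a principal curvature at $y(t_1)$ equals ${\mathcal K}(t_1,r)$. Then $w=F(\lambda_0)$ at $t_1$, while $w\geq F(\lambda_0)$ on the whole gradient line. The two functions therefore have equal derivatives at $t_1$. By (\ref{ode}) and (\ref{model}), at this point
\begin{equation}\label{eq}
J(\lambda_0,w)\leq J(\lambda,w).
\end{equation}

The inequalities (\ref{known}) are now strict, so $F(\lambda)<F(\lambda_0)$ and $\lambda<\lambda_0$. By Lemma \ref{L4}, $\lambda<\lambda_*$, and there is $\mu\in(\lambda,\lambda_*]$ with $F(\mu)=w$ such that either $\mu=\lambda_0$ or $\mu<\lambda_*<\lambda_0$. In the second case (\ref{id}) gives $J(\mu,w)<1<J(\lambda_0,w)$. In both cases Corollary \ref{C2} yields
$$
J(\lambda,w)<J(\mu,w)\leq J(\lambda_0,w),
$$
contrary to (\ref{eq}).
\end{proof}

\begin{remark}
The extremal point found in step (iii) is umbilical. Hence ${\mathcal K}(t,r)$ and ${\mathcal K}(t,r)^{n-1}$ are also the sharp lower bounds for the mean curvature (the average of the $\kappa_j$) and for the Gauss curvature of $\Gamma_t$. For $n=3$ one has ${\mathcal K}(t,r)>t$. Thus, in any convex domain of $\R^3$ and for any pole, the set $\{G\geq t\}$ is an intersection of balls of radius $1/t$.
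\end{remark}

\begin{remark}
Reuter's conjecture cannot be extended to upper bounds of curvature. In a half-space, let $e$ be a unit vector tangent to $\Gamma_t$. The numbers $s^{-n}(y-x,e)$ and $v^{-n}(y-x^*,e)$ have a common value $\gamma$, with $|\gamma|\leq v^{1-n}$. Therefore
$$
-\frac{\partial^2G}{\partial e^2}=m\big(s^{-n}-v^{-n}\big)+mn\gamma^2\big(v^m-s^m\big)\leq m(n+2)\,s^{-n}\big(1-\lambda^{n-1}\big).
$$
By (\ref{two}) this gives $\kappa\leq(n+2)/s_-$, which stays bounded as $t\to0$.

In a cube with the same harmonic radius, the largest principal curvature of $\Gamma_t$ tends to infinity as $t\to0$. Otherwise Blaschke's rolling theorem would represent the cube as a union of balls of one fixed radius, which is impossible near a vertex.
\end{remark}

\end{document}
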